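# Effective dynamics in strained honeycomb media for exponentially long times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Miao and Zhu proved that Dirac wave packets in a slowly strained honeycomb medium follow a pseudo-magnetic Dirac equation, with error $O(\varepsilon)$, for times $O(\varepsilon^{-1})$. We show that the error is $O(\varepsilon+\varepsilon^2|t|)$ for all $t$. We then construct a corrected two-component equation. For analytic strain, its error remains $O(\varepsilon)$ up to time $e^{c/\varepsilon}$. Both time scales are optimal. The periodic coefficients need only be bounded and measurable, and no global band gap is assumed. We also justify the Dirac equation for the unbounded Landau-gauge strain.

## 1. Introduction

### 1.1 Setting

Let $\Lambda\subset\mathbb R^2$ be the triangular lattice and $K$ a vertex of its Brillouin zone, so that $K\notin\Lambda^*$ and $3K\in\Lambda^*$. Let
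$$L_0=-\nabla\cdot A\nabla+V,$$
where $A=A^*\ge a_0>0$ and $V\ge0$ are $\Lambda$-periodic, bounded and measurable.

For $j=-1,0,1$, let $\mathsf H^j$ be the Sobolev space of $K$-quasi-periodic functions, normalized by the cell average. Put
$$L(\kappa)=-(\nabla+i\kappa)\cdot A(\nabla+i\kappa)+V:\mathsf H^1\to\mathsf H^{-1},\qquad L_K=L(0).$$
Since $K\notin\Lambda^*$, the operator $L_K$ is invertible. We assume throughout that there is a Dirac point:

**(H)** $E=\omega^2$, with $\omega>0$, is an eigenvalue of $L_K$ of multiplicity two. It has an orthonormal eigenbasis $\Phi_1,\Phi_2$ such that, with $\Phi a=a_1\Phi_1+a_2\Phi_2$,
$$\Phi^*L(\kappa)\Phi=E+\nu(\kappa_1\sigma_1-\kappa_2\sigma_2)+O(|\kappa|^2),\qquad \nu>0 .$$

Here $\sigma_j$ are the Pauli matrices. The Dirac points of [1] satisfy (H); for their existence see [2, 4].

Deform the medium by $y\mapsto y+u(\varepsilon y)$. Except in Theorem 3, we assume $U=Du\in C_b^\infty$. Define the following functions of the slow variable $Y=\varepsilon y$:
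$$M=(I+\varepsilon U)^{-1},\qquad J=\det M,\qquad g_l=-\tfrac12\operatorname{tr}(M\partial_lU).$$
After the unitary change of variables of [1], the strained operator is
$$L=-(\nabla-\varepsilon^2g)\cdot MA(y)M^T(\nabla+\varepsilon^2g)+V(y),\tag{1}$$
defined by its quadratic form. The wave packet with envelope $f:\mathbb R^2\to\mathbb C^2$ is
$$\mathcal Ef(y)=\varepsilon J(\varepsilon y)^{-1/2}\sum_{j=1}^2f_j(\varepsilon y)\Phi_j(y).$$
We study the same Cauchy problem as [1]:
$$\partial_t^2\varphi+L\varphi=0,\qquad \varphi(0)=\mathcal E\alpha_0,\qquad \partial_t\varphi(0)=i\omega\,\mathcal E\alpha_0 .\tag{2}$$
With $p=-i\nabla_Y$, the Dirac equation of [1] is $\partial_\tau\alpha=iG_1\alpha$, where
$$G_1=\frac{\nu(\sigma_1p_1-\sigma_2p_2)+\mathfrak m(Y)}{2\omega},\qquad \mathfrak m_{jk}=-\operatorname{avg}_y\big[\overline{\nabla\Phi_j}\cdot(UA+AU^T)\nabla\Phi_k\big].\tag{3}$$

### 1.2 Known results

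The operator (3) was derived formally by Guglielmon, Rechtsman and Weinstein [5]. The best result I know for (2) is that of Zhang, Miao and Zhu [1, Theorems 3.1 and 3.2]. For smooth $A,V$ and each fixed $\rho$, they prove
$$\sup_{0\le t\le\rho/\varepsilon}\|\varphi(t)-e^{i\omega t}\mathcal Ee^{i\varepsilon tG_1}\alpha_0\|_{H^s}\le C_\rho\,\varepsilon .$$
They require $\alpha_0$ to lie in $H^{s+2}$ and in a weighted $H^4$ space, or to be Schwartz if $V\equiv0$.

Longer times have been reached in related problems.

- Fefferman and Weinstein [3] reach $t=\varepsilon^{-2+\delta}$ for the unstrained Schrödinger equation.
- Bal, Cazeaux, Massatt and Quinn treat tight-binding models and other finite matrix symbols. They obtain $L^2$ errors $O(\varepsilon^2t)$ in [6] and effective Hamiltonians of every polynomial order in [7]. They note in [7] that they do not obtain exponential accuracy.
- Adiabatic theory [8, 9] gives expansions to all orders, and exponential accuracy in analytic settings. It treats a family of bands separated from all other bands at every quasi-momentum. Hypothesis (H) gives no such separation.

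Li and Weinstein [10] study Landau-type strains in a discrete model, assuming a bounded deformation gradient.

### 1.3 New results

For a small $r>0$ depending only on $A$ and $V$, let $\chi=\mathbf 1_{\{|p|\le r/\varepsilon\}}$. Section 3 constructs a self-adjoint operator $G^\varepsilon$ on $\chi L^2(\mathbb R^2;\mathbb C^2)$ by explicit norm-convergent series. It is nonlocal and has an expansion
$$G^\varepsilon\sim G_1+\varepsilon G_2+\varepsilon^2G_3+\cdots .$$
Each $G_n$ is a symmetric differential operator of order at most $n$, independent of $\varepsilon$. Define
$$\alpha^{(1)}(\tau)=e^{i\tau G_1}\alpha_0,\qquad \alpha^{(\infty)}(\tau)=e^{i\tau G^\varepsilon}\chi\alpha_0,$$
$$\alpha^{(N)}(\tau)=\exp\Big(i\tau\sum_{n=1}^N\varepsilon^{n-1}\chi G_n\chi\Big)\chi\alpha_0\qquad(2\le N<\infty),$$
and put $\varphi^{(N)}(t)=e^{i\omega t}\mathcal E\alpha^{(N)}(\varepsilon t)$. Thus $\varphi^{(1)}$ is exactly the approximation of [1].

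For $\gamma\ge1$, call $U$ *Gevrey-$\gamma$* if $\|\nabla^kU\|_\infty\le C_U^{k+1}k!^\gamma$ for all $k$. The case $\gamma=1$ is uniform analyticity.

**Theorem 1.** Let $s=1$, or let $s\ge1$ be any integer if $A,V$ are smooth. The following hold for small $\varepsilon$, with constants independent of $\varepsilon,t,\alpha_0$.

(a) For each $N\ge1$ and all $t\in\mathbb R$,
$$\|\varphi(t)-\varphi^{(N)}(t)\|_{H^s}\le C\big(\varepsilon+\varepsilon^{N+1}|t|\big)\|\alpha_0\|_{H^{\max(s,N+1)}} .$$

(b) If $U$ is Gevrey-$\gamma$ and $V\not\equiv0$, there is $c>0$ such that
$$\sup_{|t|\le\exp(c\varepsilon^{-1/\gamma})}\|\varphi(t)-\varphi^{(\infty)}(t)\|_{H^s}\le C\varepsilon\|\alpha_0\|_{H^s}.$$
If $V\equiv0$, the same holds with $\|\alpha_0\|_{H^s}+\|\alpha_0\|_{W^{3,1}}$ on the right.

The case $N=1$ contains the error bounds of both main theorems of [1], under weaker hypotheses. It shows that the same Dirac equation is valid for $|t|\ll\varepsilon^{-2}$. Part (a) is a continuum counterpart of [6, 7]. The main result is (b), which needs neither analytic nor specially prepared data.

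**Theorem 2 (optimality).** Call $\alpha_0$ a *unit envelope* if $\|\alpha_0\|_{L^2}=1$ and $\hat\alpha_0$ is supported in the unit disc.

(a) Let $V\equiv0$ and $N\ge1$. There are a linear $u$ and $c,C>0$ such that, for every unit envelope and small $\varepsilon$,
$$\|\varphi(t)-\varphi^{(N)}(t)\|_{L^2}\ge\varepsilon^{N+1}t-C\varepsilon\qquad(0\le t\le c\varepsilon^{-N-1}).$$

(b) Let $A=I$, let $V$ be smooth and nonconstant, and let $\gamma\ge1$. There are a single $u$ with Gevrey-$\gamma$ gradient, constants $c,C>0$, a sequence $\varepsilon_n\to0$, unit envelopes $\alpha_{0,n}$ and times $0<t_n\le\exp(C\varepsilon_n^{-1/\gamma})$ such that the corresponding solutions satisfy
$$\|\varphi_n(t_n)-\mathcal Ef\|_{L^2}\ge c-C\varepsilon_n\|f\|_{H^1}\qquad\text{for every }f\in H^1 .$$

So no envelope equation with $H^1$-bounded solutions can improve the time scale in Theorem 1(b), apart from the constant in the exponent.

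The last result concerns the Landau gauge, which is discussed in [1, §7.1] but excluded from the theorems there.

**Theorem 3.** Let $u=(0,\beta Y_1^2)$. Suppose, as in [1, §7.1], that (3) takes the form
$$G_1=\frac\nu{2\omega}\big(\sigma_1p_1-\sigma_2(p_2-B_0Y_1)\big),\qquad B_0\ne0 .$$
Then for Schwartz $\alpha_0$, $0<\varepsilon\le1$ and all $t$,
$$\|\varphi(t)-\varphi^{(1)}(t)\|_{L^2}\le C_{\alpha_0}(\varepsilon+\varepsilon^2|t|).$$

**Method.** We compress the two-scale operator to a fixed disc of quasi-momenta around $K$. There the two Dirac bands can be separated exactly, using Riesz projections as in Kato [11]. The remaining error is leakage through the boundary of the disc. The cone acts as an energy barrier, and a Combes–Thomas estimate [12] in momentum shows that the leakage is exponentially small.

Confinement in momentum was used for incommensurate bilayers in [13]. The physical picture of tunnelling across the Brillouin zone appears in [14]. Uniform Sobolev bounds for envelopes are obtained from ellipticity, as in [6].

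## 2. Preliminaries

Unmarked norms are $L^2$ norms or $L^2$ operator norms. How small $\varepsilon$ must be may depend on $s$, $N$ and the weight $w$ introduced below. From (1), and elliptic regularity when $s>1$,
$$\|L-L_0\|_{H^s\to H^{s-2}}\le C\varepsilon,\qquad \|(1+L)^{j/2}v\|\asymp\|v\|_{H^j}\quad(-1\le j\le s),\tag{4}$$
uniformly in $\varepsilon$.

**Lemma 1.** We have
$$\|\mathcal Ef\|\le C\|f\|,\qquad \|\mathcal Ef\|_{H^s}\le C\|\langle\varepsilon p\rangle^sf\|,\qquad \|(L-E)\mathcal Ef\|_{H^{s-2}}\le C\varepsilon\|f\|_{H^s}.$$

*Proof.* Meyers' higher integrability theorem, which holds for systems and hence for complex coefficients [15, Ch. V], gives $\Phi_j\in W^{1,q}_{\rm loc}$ for some $q>2$. Hence $\Phi_j$ is bounded. The Hölder and Sobolev inequalities on each cell give $\|v\nabla\Phi_j\|\le C\|v\|_{H^1}$. When $s>1$, $\Phi_j$ is smooth.

The functions $v_j=\varepsilon(J^{-1/2}f_j)(\varepsilon\,\cdot)$ satisfy
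$$\|v_j\|\le C\|f\|,\qquad \|v_j\|_{H^s}\le C\|\langle\varepsilon p\rangle^sf\|,\qquad \|\nabla v_j\|_{H^{s-1}}\le C\varepsilon\|f\|_{H^s}.$$
This gives the first two bounds. The third follows from (4) and the weak identity
$$(L_0-E)(v_j\Phi_j)=-\nabla\cdot(\Phi_jA\nabla v_j)-\nabla v_j\cdot A\nabla\Phi_j .\qquad\square$$

### The two-scale operator

We regard functions $F(Y,y)$ as $\mathsf H^j$-valued functions of $Y$. Let $\mathbb L$ be (1) with $\nabla$ replaced by $\nabla_y+\varepsilon\nabla_Y$, and with $M,g$ evaluated at $Y$. Since $M-I=-\varepsilon UM$,
$$\mathbb L=L(\varepsilon p)+\varepsilon\mathbb W .$$
Here $\mathbb W$ is a finite sum of terms
$$(\varepsilon p)^{\mu}\,b(Y)\,(\varepsilon p)^{\mu'}\otimes\mathsf C,\qquad |\mu|,|\mu'|\le1.\tag{5}$$
In (5), $\mathsf C:\mathsf H^1\to\mathsf H^{-1}$ is a fixed bounded operator, and $b$ is a polynomial in $\varepsilon$ and the entries of $U,\nabla U,M$. At $\varepsilon=0$ we have $\mathbb W=\nabla_y\cdot(UA+AU^T)\nabla_y$.

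Define $\mathcal TF(y)=\varepsilon F(\varepsilon y,y)$, first on finite sums of products $f(Y)\Psi(y)$ with $f$ Schwartz.

**Lemma 2.** For $j=-1,0,1$,
$$\|\mathcal TF\|_{H^j}\le C\|\langle\varepsilon p\rangle^3F\|_{L^2(\mathsf H^j)}.$$
The continuous extension satisfies $L\mathcal T=\mathcal T\mathbb L$ on $H^\infty(\mathbb R^2;\mathsf H^1)$.

*Proof.* By quasi-periodicity and the embedding $H^2\subset L^\infty$ on each cell,
$$\|\mathcal TF\|^2=\int_{\rm cell}\varepsilon^2\sum_{v\in\Lambda}|F(\varepsilon(y+v),y)|^2\,dy\le C\|\langle\varepsilon p\rangle^2F\|^2 .$$
For $j=1$, use $\nabla\mathcal T=\mathcal T(\nabla_y+\varepsilon\nabla_Y)$. For $j=-1$, write $F=F_0+\nabla_y\cdot F_1$ with $F_0=(1-\Delta_y)^{-1}F$ and $F_1=-\nabla_yF_0$. Then
$$\mathcal TF=\mathcal T(F_0-\varepsilon\nabla_Y\cdot F_1)+\nabla\cdot\mathcal TF_1,$$
and the case $j=0$ applies. The intertwining identity is the Leibniz rule on products, and it extends by continuity. $\square$

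### Weights

Fix one of the following:

- $w(x)=(1+x)^m$, with $m$ a nonnegative integer;
- $w(x)=\exp(ax^{1/\gamma})$, with $a>0$ small, if $U$ is Gevrey-$\gamma$.

Both are nondecreasing and satisfy $w(0)=1$ and $w(x+x')\le w(x)w(x')$. Call $\varrho>0$ *admissible* if $\varrho(\xi)\le w(|\xi-\xi'|)\varrho(\xi')$ for all $\xi,\xi'$. Write $\|F\|_\varrho=\|\varrho(p)F\|$, and use the same symbol for the induced operator norms. The choices $\varrho=1$ and $\varrho=(1+|\xi|)^m$ give the $L^2$ and $H^m$ norms.

**Lemma 3.** Multiplication by $J^{-1/2}$, and by each $b$ in (5), is bounded for $\|\cdot\|_\varrho$, uniformly in small $\varepsilon$ and admissible $\varrho$.

*Proof.* First let $b$ be an entry of $U$ or $\nabla U$. Let $Q_n$ be the Fourier projection onto the unit square centred at $n\in\mathbb Z^2$. Suppose $d=|n-n'|_\infty=|n_l-n_l'|\ge2$, and put $X_k=Q_n(p_l^kb)Q_{n'}$.

Then $[p_l,X_k]=X_{k+1}$. Also $|p_l-n_l|\le\frac12$ on the range of $Q_n$, and likewise for $n'$. Hence $\|X_{k+1}\|\ge(d-1)\|X_k\|$, and so
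$$\|Q_nbQ_{n'}\|\le\inf_k\,(d-1)^{-k}\|\nabla^kb\|_\infty .$$
This decays faster than any power of $d$. In the Gevrey case it is at most $C\exp(-a'd^{1/\gamma})$ for some $a'>0$, and we take $a<a'/2$. In both cases its product with $w(|n-n'|)$ is summable over $n-n'$. Schur's test gives the claim for this $b$.

The Neumann series for $M$ and the binomial series for $\det(I+\varepsilon U)^{1/2}$ give the rest. $\square$

## 3. The effective operator

Put $\mathcal X^j=\chi L^2(\mathbb R^2;\mathsf H^j)$ and $\mathcal B=\chi L^2(\mathbb R^2;\mathbb C^2)$. On $\mathcal X^1$ write
$$\widetilde{\mathbb L}=\chi\mathbb L\chi=L_K+Z,\qquad Z=Z^0+\varepsilon\chi\mathbb W\chi,\qquad Z^0=\chi\big(L(\varepsilon p)-L_K\big).$$
For $r\le1$, Lemma 3 gives, as maps $\mathcal X^1\to\mathcal X^{-1}$,
$$\|Z^0\|_\varrho\le C_0r,\qquad \|Z-Z^0\|_\varrho\le C\varepsilon .\tag{6}$$
Since $Z^0$ is a Fourier multiplier, $C_0$ does not depend on $w$ or $U$.

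Let $\mathcal C$ be a circle about $E$ whose closed disc contains neither $0$ nor any other eigenvalue of $L_K$. Let $R_0(z)=(z-L_K)^{-1}:\mathsf H^{-1}\to\mathsf H^1$. Define
$$
\begin{aligned}
R(z)&=\sum_{k\ge0}R_0(z)\big(ZR_0(z)\big)^k, & P&=\frac1{2\pi i}\oint_{\mathcal C}R(z)\,dz,\\
\Gamma&=\Phi^*P\Phi, & S&=P\Phi\,\Gamma^{-1/2},\\
\Omega&=\big(E+\Gamma^{-1/2}\Phi^*ZS\big)^{1/2}, & G^\varepsilon&=\varepsilon^{-1}(\Omega-\omega).
\end{aligned}\tag{7}
$$
The roots are given by binomial series about $1$ and $E$.

**Lemma 4.** There is $r>0$, depending only on $A,V$, such that the following hold for small $\varepsilon$, uniformly in admissible $\varrho$.

(i) $\Omega$ is self-adjoint on $\mathcal B$, $\|\Omega-\omega\|\le\omega/2$, and $\widetilde{\mathbb L}S=S\Omega^2$. The maps $S:\mathcal B\to\mathcal X^1$ and $\widetilde{\mathbb L}^{-1}:\mathcal X^0\to\mathcal X^1$ are uniformly bounded for $\|\cdot\|_\varrho$.

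(ii) $\Omega-\omega=h(\varepsilon p)+\varepsilon B$, where $\|B\|_\varrho\le C$ and, for some $c_0>0$,
$$c_0|\kappa||v|\le|h(\kappa)v|\le C|\kappa||v|\qquad(|\kappa|\le r,\ v\in\mathbb C^2).$$

(iii) There are symmetric differential operators $G_n$ of order at most $n$, with $\varepsilon$-independent $C_b^\infty$ coefficients and with $G_1$ given by (3), such that for $f\in\mathcal B$,
$$\Big\|\Big(G^\varepsilon-\sum_{n=1}^N\varepsilon^{n-1}G_n\Big)f\Big\|\le C_N\varepsilon^N\|f\|_{H^{N+1}},\qquad \|(S-\Phi)f\|\le C\varepsilon\|f\|_{H^1}.$$

*Proof.* The operators $R_0(z),\Phi,\Phi^*$ commute with $\varrho(p)$. So the series in (7) converge absolutely on a ball $\|Z\|_\varrho\le\theta_0$, with $\theta_0$ independent of the weight. They define bounded Lipschitz functions of $Z$ there. The same holds for $R(0)$.

We shrink $\theta_0$ so that $ZR_0(z)$, $\Gamma-1$ and $E^{-1}\Gamma^{-1/2}\Phi^*ZS$ have norm at most $\frac12$ on this ball. By (6), both $Z$ and $Z^0$ lie in the ball if $r$, and then $\varepsilon$, are small.

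(i) The symmetric form $Z$ is a small perturbation of $L_K$. Hence $\widetilde{\mathbb L}$ is self-adjoint on $\mathcal X^0$, with resolvent $R(z)$ and spectral projection $P$. For small $\theta_0$ we have $\|P-\Phi\Phi^*\|<1$, so $S$ is unitary from $\mathcal B$ onto $\operatorname{Ran}P$. Since $\Phi^*(L_K-E)=0$,
$$S^*(\widetilde{\mathbb L}-E)S=\Gamma^{-1/2}\Phi^*(\widetilde{\mathbb L}-E)S=\Gamma^{-1/2}\Phi^*ZS .$$
Thus $\Omega^2=S^*\widetilde{\mathbb L}S$, and (i) follows.

(ii) Replacing $Z$ by $Z^0$ in (7) turns $\Omega$ into a Fourier multiplier $\omega+h(\varepsilon p)$. By (H),
$$h(\kappa)=\frac\nu{2\omega}(\kappa_1\sigma_1-\kappa_2\sigma_2)+O(|\kappa|^2).$$
This gives the bounds on $h$ for small $r$. The bound on $B$ follows from (6) and the Lipschitz property.

(iii) For a family $X=\chi X\chi$, write $X\sim\sum\varepsilon^nX_n$ if the following two conditions hold. Each $X_n$ is an $\varepsilon$-independent differential operator in $Y$ of order at most $n$, with operator-valued $C_b^\infty$ coefficients. For all $m,N\ge0$ and small $\varepsilon$,
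$$\Big\|X-\sum_{n<N}\varepsilon^nX_n\Big\|_{H^{m+N}\to H^m}\le C_{m,N}\,\varepsilon^N .$$
We have $\|1-\chi\|_{H^{m+N}\to H^m}\le(\varepsilon/r)^N$. Together with Taylor's formula in $\varepsilon$, this shows that $\chi$, $\chi\varepsilon p_l$ and $\chi b\chi$ have such expansions.

Products have expansions, because
$$XX'-\sum_{i+j<N}\varepsilon^{i+j}X_iX_j'=X\Big(X'-\sum_{j<N}\varepsilon^jX'_j\Big)+\sum_{j<N}\varepsilon^j\Big(X-\sum_{i<N-j}\varepsilon^iX_i\Big)X_j' .$$
In particular $Z\sim\sum_{n\ge1}\varepsilon^nZ_n$.

Next suppose that $X_0=0$ and that, for each $m$, $\|X\|_{H^m\to H^m}\le\frac12$ for small $\varepsilon$. Then $\sum c_kX^k$ has an expansion whenever $(c_k)$ is bounded. Indeed, the tail $k\ge N$ is a bounded operator times $X^N$, and $\|X^N\|_{H^{m+N}\to H^m}\le C\varepsilon^N$.

Apply this to the three series in (7), uniformly for $z\in\mathcal C$. We obtain
$$S\sim\Phi+\varepsilon S_1+\cdots,\qquad \Omega\sim\omega+\sum_{n\ge1}\varepsilon^nG_n .$$
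Here $2\omega G_1=\Phi^*Z_1\Phi$, which is (3). The $G_n$ are symmetric because $\Omega$ is self-adjoint and asymptotic expansions are unique. $\square$

By (ii), $\|f\|_{H^{m+1}}\asymp\|G^\varepsilon f\|_{H^m}+\|f\|_{H^m}$ on $\mathcal B$. By induction,
$$\|f\|_{H^m}\asymp\sum_{j=0}^m\|(G^\varepsilon)^jf\|.\tag{8}$$
The same holds for $G_1$ on $H^m$. Consequently **the unitary groups and spectral projections of $G^\varepsilon$ and $G_1$ are bounded on $H^m$, uniformly in time and $\varepsilon$.**

## 4. Confinement in momentum

From now on take
$$\varrho(\xi)=w\Big(\big(|\xi|-\tfrac r{2\varepsilon}\big)_+\Big),\qquad \ell=\sup_{|\xi|\ge r/\varepsilon}\frac{\langle\varepsilon\xi\rangle^4}{\varrho(\xi)} .$$
This weight is admissible and equals $1$ for $|\xi|\le r/(2\varepsilon)$. Since $\varrho(\xi)\ge w(|\xi|/2)$ for $|\xi|\ge r/\varepsilon$,
$$\ell\le C\varepsilon^m\ \text{ if }w=(1+x)^m,\ m\ge4;\qquad \ell\le Ce^{-c_1\varepsilon^{-1/\gamma}}\ \text{ in the Gevrey case},\tag{9}$$
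for some $c_1>0$.

On $\mathcal X^1$ we have $L\mathcal T-\mathcal T\widetilde{\mathbb L}=\varepsilon\mathcal T(1-\chi)\mathbb W$. In (5), the right factor $(\varepsilon p)^{\mu'}$ is bounded on $\mathcal X^1$, and the left factor costs one power of $\langle\varepsilon p\rangle$. Lemmas 2 and 3 therefore give
$$\|(L\mathcal T-\mathcal T\widetilde{\mathbb L})F\|_{H^{-1}}\le C\ell\,\|\varrho(p)F\|_{L^2(\mathsf H^1)}\qquad(F\in\mathcal X^1).\tag{10}$$

Let $\theta=c_0r/8$ and $\Pi=\mathbf 1_{[-\theta,\theta]}(\Omega-\omega)$. The width of this spectral window does not depend on $\varepsilon$.

**Lemma 5.** $\|\varrho(p)\Pi\|\le2$.

*Proof.* Put $X=\varrho(p)\Pi$. It is bounded for each $\varepsilon$, because $\mathcal B$ is band-limited. By Lemma 4(ii),
$$h(\varepsilon p)X=X(\Omega-\omega)\Pi-\varepsilon\,\varrho(p)B\varrho(p)^{-1}X .$$
So $\|h(\varepsilon p)X\|\le(\theta+C\varepsilon)\|X\|$.

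Where $|\xi|\le r/(2\varepsilon)$ we have $\varrho=1$. On the rest of the disc, $|h(\varepsilon\xi)v|\ge\frac12c_0r|v|$. Hence, for small $\varepsilon$,
$$\|X\|\le1+\frac{2}{c_0r}(\theta+C\varepsilon)\|X\|\le1+\tfrac12\|X\|.\qquad\square$$

Let $\mathcal I=\mathcal TS:\mathcal B\to H^1(\mathbb R^2)$.

**Lemma 6.** For all $t$, $\ \|(e^{it\sqrt L}\,\mathcal I-\mathcal Ie^{it\Omega})\Pi\|\le C\ell|t|$.

*Proof.* The operator $X=(\sqrt L\,\mathcal I-\mathcal I\Omega)\Pi$ is bounded from $\mathcal B$ to $L^2$. As maps into $H^{-1}$,
$$\sqrt L\,X+X\Omega=(L\mathcal I-\mathcal I\Omega^2)\Pi=(L\mathcal T-\mathcal T\widetilde{\mathbb L})S\Pi=:\mathcal R .$$
By (10) and Lemmas 4(i) and 5, $\|\mathcal R\|_{L^2\to H^{-1}}\le C\ell$. Rewrite the identity as
$$X=(\sqrt L+\omega)^{-1}\big(\mathcal R-X(\Omega-\omega)\big).$$
By (4) and $\|\Omega-\omega\|\le\omega/2$, we get $\|X\|\le C\ell+\frac12\|X\|$. Duhamel's formula finishes the proof. $\square$

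It remains to control the wave propagator $k(t)=\sin(t\sqrt L)/\sqrt L$ near zero energy. Fix $m\ge1$. Put $e(t)=0$ if $V\not\equiv0$, and otherwise put
$$e(t)=\min\Big\{\varepsilon^m|t|\,\|\alpha_0\|_{H^m},\ \ \varepsilon^2\sqrt{\log(2+|t|)}\,\|\alpha_0\|_{W^{3,1}}\Big\}.$$

**Lemma 7.** There is $\delta>0$, independent of $\varepsilon$, such that $\Pi_0=\mathbf 1_{[0,\delta]}(L)$ satisfies
$$\|k(t)\Pi_0\mathcal E\alpha_0\|\le C\ell|t|\,\|\alpha_0\|+Ce(t).$$

*Proof.* If $V\not\equiv0$, Poincaré's inequality on each cell shows that $L_0$ is coercive on $H^1$. By (4) with $s=1$, so is $L$, uniformly in $\varepsilon$. Then $\Pi_0=0$ for small $\delta$.

Now let $V\equiv0$. Let $\mathfrak n<\infty$ be the norm of $\Pi_0\mathcal T$ from $(\mathcal X^0,\|\cdot\|_\varrho)$ to $L^2$. For $F\in\mathcal X^0$ and $F'=\widetilde{\mathbb L}^{-1}F$,
$$\Pi_0\mathcal TF=L\Pi_0\mathcal TF'-\Pi_0(L\mathcal T-\mathcal T\widetilde{\mathbb L})F' .$$
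By (10) and Lemma 4(i), $\mathfrak n\le C\delta\mathfrak n+C\ell$. So $\mathfrak n\le C\ell$ for small $\delta$. Lemma 2 also gives $\|\mathcal T(1-\chi)F\|\le C\ell\|F\|_\varrho$. Hence, for all $\mathsf H^0$-valued $F$,
$$\|\Pi_0\mathcal TF\|\le C\ell\|F\|_\varrho .\tag{11}$$

Choose $\vartheta\in C_c^\infty(\{|\kappa|<r/2\})$ equal to $1$ near $0$. Split $\alpha_0=\alpha'+\alpha''$ with $\alpha'=\vartheta(\varepsilon p)\alpha_0$. By Lemma 3, $\|J^{-1/2}\Phi\alpha'\|_\varrho\le C\|\alpha_0\|$. Since $\|k(t)\|\le|t|$, (11) bounds the contribution of $\alpha'$ by $C\ell|t|\|\alpha_0\|$.

For $v=\mathcal E\alpha''$ we have $\|k(t)v\|\le|t|\|v\|\le C\varepsilon^m|t|\|\alpha_0\|_{H^m}$. This is the first bound in $e(t)$.

For the second, use $|\sin(t\sqrt\lambda)|^2/\lambda\le2/(\lambda+t^{-2})$ and $\langle\psi,L\psi\rangle\ge c\|\nabla(J^{1/2}\psi)\|^2$. By duality and Plancherel's theorem in two dimensions,
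$$\|k(t)v\|\le C\|(t^{-2}-\Delta)^{-1/2}J^{-1/2}v\|\le C\|v\|+C\sqrt{\log(2+|t|)}\,\|v\|_{L^1}.$$
The convolution kernel of $\vartheta(\varepsilon p)$ has integral one and vanishing higher moments. Taylor's formula therefore gives
$$\|v\|_{L^1}\le C\varepsilon^{-1}\|\alpha''\|_{L^1}\le C\varepsilon^2\|\alpha_0\|_{W^{3,1}}.$$
Finally, $\|v\|\le C\varepsilon^2\|\alpha_0\|_{H^2}$ and $W^{3,1}(\mathbb R^2)\subset H^2$. $\square$

## 5. Proof of Theorem 1

We first prove that, for either choice of $w$ (with exponent at least $4$ in the polynomial case),
$$\|\varphi(t)-\varphi^{(\infty)}(t)\|_{H^s}\le C(\varepsilon+\ell|t|)\|\alpha_0\|_{H^s}+Ce(t).\tag{12}$$

**Step 1: reduction to the half-wave group.** The solution of (2) is
$$\varphi(t)=e^{it\sqrt L}\mathcal E\alpha_0+i\,k(t)(\omega-\sqrt L)\mathcal E\alpha_0 .$$
For $\lambda\ge\delta$ we have $|\omega-\sqrt\lambda|/\sqrt\lambda\le C|\lambda-E|/(1+\lambda)$. By (4) and Lemma 1, the part of the second term in $\operatorname{Ran}(1-\Pi_0)$ has $H^s$ norm at most $C\varepsilon\|\alpha_0\|_{H^s}$. Lemma 7 bounds the part in $\operatorname{Ran}\Pi_0$, where the $H^s$ and $L^2$ norms are equivalent.

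It remains to estimate
$$\eta=e^{it\sqrt L}\mathcal E\alpha_0-\mathcal Ee^{it\Omega}\chi\alpha_0 .$$

**Step 2: the $L^2$ norm.** Let $f=\Pi\chi\alpha_0$. By Lemma 4(ii),
$$\|(1-\chi)\alpha_0\|+\|\chi\alpha_0-f\|\le\|(1-\chi)\alpha_0\|+\theta^{-1}\|(\Omega-\omega)\chi\alpha_0\|\le C\varepsilon\|\alpha_0\|_{H^1}.$$
By Lemmas 2 and 4(iii), the bound $|J^{-1/2}-1|\le C\varepsilon$, and (8),
$$\|(\mathcal E-\mathcal I)e^{it\Omega}f\|\le C\varepsilon\|e^{it\Omega}f\|_{H^1}\le C\varepsilon\|\alpha_0\|_{H^1}\qquad\text{for all }t.$$
So in $\eta$ we may replace $\alpha_0$ and $\chi\alpha_0$ by $f$, and then $\mathcal E$ by $\mathcal I$, at a cost independent of $t$. Lemma 6 gives
$$\|\eta\|\le C(\varepsilon+\ell|t|)\|\alpha_0\|_{H^1}.$$

**Step 3: the $H^s$ norm.** By (4) and the spectral theorem,
$$\|\eta\|_{H^s}\le C\|\eta\|+C\|(L-E)\eta\|_{H^{s-2}} .$$
Apply $L-E$ to the two terms of $\eta$ separately. By Lemma 1, (4) and (8), each contributes at most $C\varepsilon\|\alpha_0\|_{H^s}$. This proves (12).

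**Proof of (b).** Take the Gevrey weight and $|t|\le\exp(\frac12c_1\varepsilon^{-1/\gamma})$. By (9), $\ell|t|\le C\varepsilon$. If $V\equiv0$, then also $e(t)\le C\varepsilon^{3/2}\|\alpha_0\|_{W^{3,1}}$. Now apply (12).

**Proof of (a).** Take $w=(1+x)^{N+3}$, and take $m=N+1$ in the definition of $e(t)$. Then (12) gives the required bound for $\varphi-\varphi^{(\infty)}$.

Let $d=\alpha^{(\infty)}(\varepsilon t)-\alpha^{(N)}(\varepsilon t)$. Use Duhamel's formula for the unitary group defining $\alpha^{(N)}$, and bound the source by Lemma 4(iii) and (8). This gives
$$\|d\|\le\|(1-\chi)\alpha_0\|+C\varepsilon^{N+1}|t|\sup_\tau\|\alpha^{(\infty)}(\tau)\|_{H^{N+1}}\le C(\varepsilon+\varepsilon^{N+1}|t|)\|\alpha_0\|_{H^{N+1}}.$$
If $N\ge2$, then $d\in\mathcal B$, so $\|\langle\varepsilon p\rangle^sd\|\le C\|d\|$. If $N=1$, the uniform Sobolev bounds give $\|\langle\varepsilon p\rangle^sd\|\le C\|d\|+C\varepsilon^s\|\alpha_0\|_{H^s}$. In both cases Lemma 1 gives the required bound on $\|\mathcal Ed\|_{H^s}$. $\square$

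## 6. Proof of Theorem 2

We may assume that $2r$ is less than the length of every nonzero vector of $\frac13\Lambda^*$. Let $b$ be bounded and $3\Lambda$-periodic, and let $f_1,f_2\in\chi L^2$. Expanding $b$ in a Fourier series gives
$$\int\varepsilon^2\,\overline{f_1(\varepsilon y)}f_2(\varepsilon y)\,b(y)\,dy=\langle f_1,f_2\rangle\operatorname{avg}b .\tag{13}$$

### Part (a)

Take $u=\lambda Y$ with $\lambda\ge1$, and mark the dependence on $\lambda$ by a subscript. Since $V\equiv0$, we have $\mathbb L=(1+\varepsilon\lambda)^{-2}L(\varepsilon p)$. For small $\varepsilon$, the operators $P$ and $S$ therefore coincide with those for $\lambda=0$, and
$$\Omega_\lambda=(1+\varepsilon\lambda)^{-1}\Omega_0 .$$
All these operators are Fourier multipliers. On $|\xi|\le1$, the coefficient of $\varepsilon^{N+1}$ in $\Omega_\lambda$ is $(-\lambda)^{N+1}\omega+O(\lambda^N)$.

Put $x=\varepsilon^{N+1}t$. For $\varepsilon\le\varepsilon_0(\lambda)$, Duhamel's formula gives
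$$\|\alpha^{(\infty)}(\varepsilon t)-e^{ix(-\lambda)^{N+1}\omega}\alpha^{(N)}(\varepsilon t)\|\le C_1\lambda^Nx,$$
with $C_1$ independent of $\lambda$. If $0\le x\lambda^{N+1}\omega\le\pi$, it follows that
$$\|\alpha^{(\infty)}(\varepsilon t)-\alpha^{(N)}(\varepsilon t)\|\ge\Big(\frac{2\omega}\pi\lambda^{N+1}-C_1\lambda^N\Big)x .$$
Fix $\lambda$ so large that the bracket is at least $1$. By (13), $\|\mathcal Ef\|=(1+\varepsilon\lambda)\|f\|$ on $\mathcal B$. By (12), with $w=(1+x)^{N+3}$ and $m=N+2$, we have $\|\varphi-\varphi^{(\infty)}\|\le C\varepsilon$ on this time interval. This proves (a).

### Part (b)

We use exponentially small Kekulé-type ripples to scatter the wave from $K$ to $-K$.

**Step 1: a periodic problem.** On the torus $\mathbb T=\mathbb R^2/3\Lambda$ with normalized measure, $\Phi_1$ and $\overline{\Phi_1}$ are orthonormal eigenfunctions of $L_0$ with eigenvalue $E$. Let $Q$ be the full eigenprojection.

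By unique continuation, $\Phi_1^2\nabla V\not\equiv0$. So some $\Phi_1^2\partial_lV$ has a nonzero Fourier coefficient at some $q\in2K+\Lambda^*$. Since $-q\notin2K+\Lambda^*$, the field $\zeta(y)=\cos(q\cdot y)\,\mathbf e_l$ satisfies
$$\operatorname{avg}\big[(\zeta\cdot\nabla V)\Phi_1^2\big]\ne0.\tag{14}$$

Consider the deformation $y\mapsto y+\delta\zeta(y)$, where $\delta>0$ is now a small amplitude. Let $\psi^\delta$ solve the corresponding wave equation on $\mathbb T$ with data $(J^{-1/2}\Phi_1,\,i\omega J^{-1/2}\Phi_1)$. Through unitaries that tend strongly to the identity, the operator (1) is equivalent to
$$L^\delta=-\Delta+V\circ(\mathrm{id}+\delta\zeta)^{-1}=L_0-\delta\,\zeta\cdot\nabla V+O(\delta^2).$$
This operator is bounded below by a positive constant.

Let $Q_\delta$ be its spectral projection near $E$. Perturbation theory for an isolated eigenvalue [11] gives $Q_\delta\to Q$ and $\delta^{-1}(L^\delta-E)Q_\delta\to-Q(\zeta\cdot\nabla V)Q$ in norm. Hence, for fixed $\tau$,
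$$e^{-i\omega\tau/\delta}\psi^\delta(\tau/\delta)\longrightarrow\exp\Big(-\frac{i\tau}{2\omega}Q(\zeta\cdot\nabla V)Q\Big)\Phi_1\quad\text{in }L^2(\mathbb T).$$
By (14), the component of the limit along $\overline{\Phi_1}$ has nonzero derivative at $\tau=0$. So we can fix $\tau,c>0$ such that $|\langle\overline{\Phi_1},\psi^\delta(\tau/\delta)\rangle|>c$ for all small $\delta$.

**Step 2: localizing the wave.** For large $n$ put
$$\varepsilon_n=2^{-n},\qquad \delta_n=\varepsilon_ne^{-\gamma(|q|/\varepsilon_n)^{1/\gamma}},\qquad u_n(Y)=\delta_n\zeta(Y/\varepsilon_n),\qquad t_n=\tau/\delta_n .$$
Then $t_n\le\exp(C\varepsilon_n^{-1/\gamma})$. The inequality $x^k\le k!\,e^x$ gives $\|\nabla^ku_n\|_\infty\le\varepsilon_nk!^\gamma$ for all $k\ge0$.

Fix $n$. Take a Schwartz function $f_0$ of norm one with Fourier support in the unit disc. For $0<\lambda\le1$, let
$$\alpha_{0,n}=(\lambda f_0(\lambda\,\cdot),0),\qquad f_\lambda(y)=\varepsilon_n\lambda f_0(\varepsilon_n\lambda y).$$
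The function $f_\lambda\psi^{\delta_n}$ has the initial data (2). Its residual $[L,f_\lambda]\psi^{\delta_n}$ is $O_n(\lambda)$ in $L^2$ on $[0,t_n]$. So $\varphi_n(t_n)=f_\lambda\psi^{\delta_n}(t_n)+O_n(\lambda)$.

By (13), $z_n=f_\lambda\overline{\Phi_1}$ has norm one, and for small $\lambda$,
$$|\langle z_n,\varphi_n(t_n)\rangle|>c.\tag{15}$$

**Step 3: a single deformation.** Fix $\varepsilon,t,\alpha_0$. Suppose that $U^{(k)}\to U$ in $C^1_{\rm loc}$, boundedly in $C_b^1$, with $\varepsilon\|U^{(k)}\|_\infty\le\frac12$. Then $L^{(k)}\to L$ strongly as maps $H^1\to H^{-1}$, and hence in the strong resolvent sense. Therefore $\varphi^{(k)}(t)\to\varphi(t)$ in $L^2$.

We take
$$u(Y)=\sum_{n\ge n_0}e^{-|Y-Y_n|^2/R_n^2}\,u_n(Y),\qquad R_n\ge1,\quad Y_n\in3\varepsilon_n\Lambda .$$
By the Leibniz rule, $Du$ is Gevrey-$\gamma$, with a constant independent of the choices of $R_n$ and $Y_n$.

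We make these choices inductively, using the continuity just proved. First take $R_n$ so large that (15) holds for the deformation $e^{-|Y|^2/R_n^2}u_n$. Then translate this deformation and $\alpha_{0,n}$ by $Y_n$, and translate $z_n$ by $Y_n/\varepsilon_n\in3\Lambda$. This leaves the inner product in (15) unchanged.

As $|Y_n|\to\infty$, the new term tends to zero locally. In coordinates centred at $Y_n$, so do the earlier terms. For $|Y_n|$ large, the partial sum therefore satisfies (15) for every index up to $n$. Passing to the limit, $u$ satisfies $|\langle z_n,\varphi_n(t_n)\rangle|\ge c$ for all $n$.

**Step 4: conclusion.** Since $\operatorname{avg}(\Phi_1\Phi_j)=0$, (13) gives $\langle z_n,\mathcal T\Phi\chi f\rangle=0$. Also $\|\mathcal Ef-\mathcal T\Phi\chi f\|\le C\varepsilon_n\|f\|_{H^1}$. Pairing $\varphi_n(t_n)-\mathcal Ef$ with $z_n$ proves (b). $\square$

## 7. Proof of Theorem 3

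Here the deformation is a global area-preserving diffeomorphism, with $M=I-\varepsilon U$, $J=1$ and $g=0$. Thus
$$\mathbb L=L_K+\varepsilon Z_1+\dots+\varepsilon^4Z_4,$$
where the $Z_j$ have polynomial coefficients in $Y$, and $\Phi^*Z_1\Phi=2\omega G_1$. Write $\mathcal S^j=\mathcal S(\mathbb R^2;\mathsf H^j)$.

**Uniform Schwartz bounds.** The operators $p_2$ and $p_1-B_0Y_2$ commute with $G_1$. Hence so does
$$\mathcal O=G_1^2+p_2^2+(p_1-B_0Y_2)^2 .$$
Up to a constant matrix, $\mathcal O$ is a positive definite quadratic form in $(Y,p)$, that is, a harmonic oscillator. Its eigenspaces are finite-dimensional subspaces of $\mathcal S$, and the norms $\|(1+\mathcal O)^kf\|$ define the Schwartz topology.

Since $G_1$ preserves these eigenspaces, it is essentially self-adjoint on $\mathcal S$, and its group preserves these norms. So $\alpha(\tau)=e^{i\tau G_1}\alpha_0$ and its time derivatives are bounded in $\mathcal S$, uniformly in $\tau\in\mathbb R$.

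**The propagator.** Let $\mathcal Q$ be the form domain of $L$ and $\mathcal Q'$ its dual. Since $|M^{\pm1}|\le C\langle Y\rangle$,
$$\|v\|_{\mathcal Q}\le C\|\langle\varepsilon y\rangle v\|_{H^1},\qquad \|v\|_{\mathcal Q'}\le C\|\langle\varepsilon y\rangle v\|_{H^{-1}} .$$
By the bound in Lemma 2, $\mathcal T$ maps bounded subsets of $\mathcal S^1$ and $\mathcal S^{-1}$ to bounded subsets of $\mathcal Q$ and $\mathcal Q'$ respectively, uniformly in $\varepsilon$. As before, $L\mathcal T=\mathcal T\mathbb L$ on $\mathcal S^1$.

For $F$ in a bounded subset of $\mathcal S^{-1}$, put $F'=L_K^{-1}F-\varepsilon L_K^{-1}Z_1L_K^{-1}F$. Then $\mathcal TF=L\mathcal TF'+O(\varepsilon^2)$ in $\mathcal Q'$. The spectral theorem gives $\|k(t)L\|_{\mathcal Q\to L^2}\le1$ and $\|k(t)\|_{\mathcal Q'\to L^2}\le1+|t|$. Therefore
$$\|k(t)\mathcal TF\|\le C(1+\varepsilon^2|t|).\tag{16}$$

**The approximation.** Define
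$$F_1=-(L_K-E)^{-1}(1-\Phi\Phi^*)Z_1\Phi\alpha,\qquad v(t)=e^{i\omega t}\,\mathcal T(\Phi\alpha+\varepsilon F_1)(\varepsilon t),$$
where the inverse is taken on the complement of the eigenspace. In $(\partial_t^2+L)v$, the term of order one vanishes. The profile of order $\varepsilon$ is
$$(L_K-E)F_1+Z_1\Phi\alpha+2i\omega\Phi\,\partial_\tau\alpha=2\omega\Phi(G_1\alpha+i\partial_\tau\alpha)=0 .$$
So $(\partial_t^2+L)v=\varepsilon^2\mathcal TF_2(t)$, with $F_2$ bounded in $\mathcal S^{-1}$ uniformly in $t$ and $\varepsilon$.

Each initial datum of $\varphi-v$ has the form $\varepsilon\mathcal TF$ with $F$ bounded in $\mathcal S^1$. Also $\|v-\varphi^{(1)}\|\le C\varepsilon$. Duhamel's formula and (16) give
$$\|\varphi(t)-\varphi^{(1)}(t)\|\le C(\varepsilon+\varepsilon^2|t|)(1+\varepsilon^2|t|).$$
This proves the theorem when $\varepsilon^2|t|\le1$. When $\varepsilon^2|t|\ge1$, applying (16) directly to (2) gives $\|\varphi(t)\|+\|\varphi^{(1)}(t)\|\le C\varepsilon^2|t|$. $\square$

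## References

1. C. Zhang, B. Miao, Y. Zhu, *Pseudo-magnetic fields and effective dynamics in strained honeycomb structures*, arXiv:2511.15152.
2. C. Fefferman, M. Weinstein, *Honeycomb lattice potentials and Dirac points*, J. Amer. Math. Soc. 25 (2012).
3. C. Fefferman, M. Weinstein, *Wave packets in honeycomb structures and two-dimensional Dirac equations*, Comm. Math. Phys. 326 (2014).
4. J. Lee-Thorp, M. Weinstein, Y. Zhu, *Elliptic operators with honeycomb symmetry: Dirac points, edge states and applications to photonic graphene*, Arch. Ration. Mech. Anal. 232 (2019).
5. J. Guglielmon, M. Rechtsman, M. Weinstein, *Landau levels in strained two-dimensional photonic crystals*, Phys. Rev. A 103 (2021), 013505.
6. G. Bal, P. Cazeaux, D. Massatt, S. Quinn, *Macroscopic approximation of tight-binding models near spectral degeneracies and validity for wave packet propagation*, arXiv:2602.08073.
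7. G. Bal, P. Cazeaux, D. Massatt, S. Quinn, *Effective Hamiltonians and asymptotic band coupling*, arXiv:2611.28328.
8. G. Panati, H. Spohn, S. Teufel, *Effective dynamics for Bloch electrons: Peierls substitution and beyond*, Comm. Math. Phys. 242 (2003).
9. G. Nenciu, V. Sordoni, *Semiclassical limit for multistate Klein–Gordon systems: almost invariant subspaces, and scattering theory*, J. Math. Phys. 45 (2004).
10. X. Li, M. Weinstein, *Pseudo-magnetism in a strained discrete honeycomb lattice*, arXiv:2603.27503.
11. T. Kato, *Perturbation Theory for Linear Operators*, Springer, 1966.
12. J.-M. Combes, L. Thomas, *Asymptotic behaviour of eigenfunctions for multiparticle Schrödinger operators*, Comm. Math. Phys. 34 (1973).
13. D. Massatt, S. Carr, M. Luskin, C. Ortner, *Incommensurate heterostructures in momentum space*, Multiscale Model. Simul. 16 (2018).
14. T. Shah, F. Marquardt, V. Peano, *Tunneling in the Brillouin zone: theory of backscattering in valley Hall edge channels*, Phys. Rev. B 104 (2021), 235431.
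15. M. Giaquinta, *Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems*, Princeton University Press, 1983.
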